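# One long jump: a short proof that very heavy-tailed directed polymers have no very strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viveros proved that a directed polymer with step distribution $K(x)=L(|x|)/|x|$, where $L$ is slowly varying, has equal quenched and annealed free energies at every temperature. We prove this, under weaker hypotheses, from a single variance estimate. We make the first step uniform on an exponentially long interval. This costs only a subexponential factor, and the resulting partition function converges to $1$. The same estimate identifies exactly which random walks on $\mathbb Z^d$ never have very strong disorder.

## 1. Setting and results

Under $\mathbf P$, let $S_n=X_1+\dots+X_n$ be a random walk on $\mathbb Z$ with i.i.d. steps of law $K$. Under $\mathbb P$, let $(\omega_{k,x})_{k\ge1,\,x\in\mathbb Z}$ be i.i.d., with $\lambda(\beta)=\log\mathbb E e^{\beta\omega_{1,0}}$ finite for all $\beta\in\mathbb R$. For fixed $\beta$, put

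$$
\xi_{k,x}=e^{\beta\omega_{k,x}-\lambda(\beta)},\qquad
e_n(S)=\prod_{k=1}^n\xi_{k,S_k},\qquad
W_n=\mathbf E[e_n(S)].
$$

Write $\xi=\xi_{1,0}$ and $\chi=\mathbb E\xi^2\in[1,\infty)$. For every fixed path $S$,

$$
\mathbb E\,e_n(S)=1,\qquad \mathbb E\,e_n(S)^2=\chi^n. \tag{1}
$$

The difference between the quenched and annealed free energies is the almost sure limit

$$
p(\beta)=\lim_{n\to\infty}\tfrac1n\log W_n .
$$

*Very strong disorder* means $p(\beta)<0$.

### Previous results

The main theorem of Viveros [V, Theorem 1.1] states that $p(\beta)=0$ for all $\beta$, provided $K$ is symmetric, everywhere positive, and satisfies

$$
K(x)=L(|x|)/|x|\quad (x\neq0),\qquad L\text{ slowly varying}. \tag{2}
$$

His proof, the only one I know of, is a coarse-graining argument inspired by work of Alexander and Zygouras on pinning models [AZ]. It tiles space-time with rectangles and steers the polymer through an environment-dependent sequence of good rectangles. It needs a confinement estimate for bridges, a dyadic pigeonhole argument to choose the threshold for being good, a second moment bound on that threshold, and a law of large numbers for the cost of the jumps.

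Junk and Lacoin [JL] later proved $p\equiv0$ for one specific recurrent walk, which does not satisfy (2). In the opposite direction, Comets [C, Proposition 5.1] used fractional moments to obtain very strong disorder for walks attracted to stable laws.

### What is new

The main contribution is the proof of the following theorem in Section 2.

**Theorem 1.** *Suppose that for every $\varepsilon>0$,*

$$
K(x)\ge x^{-1-\varepsilon}\quad\text{for all sufficiently large positive }x. \tag{3}
$$

*Then, for every $\beta\in\mathbb R$, $\frac1n\log W_n\to0$ almost surely. That is, $p(\beta)=0$.*

A slowly varying function satisfies $x^\varepsilon L(x)\to\infty$, so (2) implies (3). Theorem 1 therefore contains Viveros's theorem. It needs neither symmetry, nor positivity everywhere, nor regular variation.

The proof has no coarse graining and makes no choice that depends on the environment. It uses no prior result about polymers: no concentration inequality, no superadditivity, and not even the existence of the limit $p(\beta)$.

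Two supplements follow, and neither is needed for Theorem 1. Section 3 finds the exact condition on $K$ for the conclusion to hold. Section 4 gives short proofs of the other two theorems of [V].

**Credit for the ingredients.** Bounding a variance through the meetings of two independent walks is classical [Bo], and spreading out the starting point is a standard way to reduce that variance. The usefulness of exponentially long jumps is the insight of [AZ, V]. I have not compared my argument with the appendix of [JL] that treats their example, and it may use a similar device.

## 2. Proof of Theorem 1

Fix an integer $b\ge2\chi$. Let $\mathbf Q_n$ be the law of the walk whose first step is uniform on $I_n=\{b^n+1,\dots,2b^n\}$ and whose later steps have law $K$, all steps being independent. Set

$$
U_n=\int e_n(S)\,\mathbf Q_n(dS),\qquad c_n=b^n\min_{x\in I_n}K(x).
$$

**Changing the first step is cheap.** Comparing the laws of the first step gives $\mathbf P\ge c_n\mathbf Q_n$. By (3), for every $\varepsilon>0$ we have $c_n\ge 2^{-1-\varepsilon}b^{-\varepsilon n}$ for large $n$. Hence

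$$
W_n\ge c_nU_n,\qquad c_n\ge e^{-o(n)}. \tag{4}
$$

**After the change, the partition function tends to 1.** Let $S,S'$ be independent with law $\mathbf Q_n$, and let $k\ge1$. Given $S'$ and all steps of $S$ except the first, at most one value of $X_1$ makes $S_k=S'_k$. So the two paths meet at some time $k\in\{1,\dots,n\}$ with probability at most $nb^{-n}$.

If they do not meet, $e_n(S)$ and $e_n(S')$ involve disjoint sets of environment variables, and their covariance under $\mathbb P$ is zero. If they meet, the covariance is at most $\chi^n$, by (1) and Cauchy–Schwarz. Since $\mathbb EU_n=1$,

$$
\mathbb E(U_n-1)^2
=\iint\operatorname{Cov}\big(e_n(S),e_n(S')\big)\,\mathbf Q_n(dS)\,\mathbf Q_n(dS')
\le nb^{-n}\chi^n\le n2^{-n}. \tag{5}
$$

Thus $\sum_n(U_n-1)^2$ has finite expectation, and $U_n\to1$ almost surely.

By (4), $\liminf\frac1n\log W_n\ge0$ almost surely. Conversely, $\mathbb E\sum_nW_n/n^2<\infty$, so $W_n=o(n^2)$ and $\limsup\frac1n\log W_n\le0$ almost surely. ∎

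### Remarks

1. **Convergence of expectations.** The free energy is also written as $\lim\frac1n\mathbb E\log W_n$, and this form follows directly. By Jensen's inequality, $\frac1n\log W_n\ge\mathbf E[\frac1n\sum_{k\le n}\log\xi_{k,S_k}]$, and the right side has $L^2(\mathbb P)$ norm at most $\|\log\xi\|_2$. Also $(\log^+W_n)^2\le W_n$. So $\frac1n\log W_n$ is bounded in $L^2$, and it converges to $0$ in $L^1$ too.

2. **A rate.** The proof gives $W_n\ge(1-o(1))c_n$ almost surely. For example, if $K(x)\ge c\,x^{-1}(\log x)^{-a}$ for large $x$, with $a,c>0$, then $\liminf n^aW_n>0$ almost surely. In this case $W_n$ decays at most polynomially, at every temperature.

## 3. The exact condition on the walk

In this section $K$ is any probability distribution on $\mathbb Z^d$, and the environment is indexed by $\mathbb N\times\mathbb Z^d$. Here we use one known fact: for every such $K$, $\frac1n\log W_n$ converges almost surely to a constant $p(\beta)\le0$ [Ba, Section 2.1].

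**Theorem 2.**

(a) *If $\sum_xK(x)^\theta=\infty$ for every $\theta\in(0,1)$, then $p(\beta)=0$ for every $\beta$.*

(b) *If the sum is finite for some $\theta\in(0,1)$ and $\omega_{1,0}$ is unbounded above, then $p(\beta)<0$ for all large $\beta$.*

Part (b) is the standard fractional moment bound, as in [C]. It is included to show that (a) is sharp.

*Proof.* (a) Let $A_n=\{K(X_1)\le(4\chi)^{-n}\}$ and $q_n=\mathbf P(A_n)$. Fix $\varepsilon\in(0,\log2)$. For every $t\in(0,1)$,

$$
\infty=\sum_xK(x)^{1-t}=\mathbf E\big[K(X_1)^{-t}\big]\le\sum_{n\ge0}(4\chi)^{t(n+1)}q_n .
$$

Choosing $t$ with $(4\chi)^t<e^\varepsilon$ shows that $q_n\ge e^{-\varepsilon n}$ for infinitely many $n$.

For these $n$, define $U_n$ using $\mathbf Q_n=\mathbf P(\,\cdot\mid A_n)$. Then $W_n\ge q_nU_n$. Under $\mathbf Q_n$ the steps are independent, and each value of the first step has probability at most $(4\chi)^{-n}/q_n\le(2\chi)^{-n}$. The argument for (5) again gives $\mathbb E(U_n-1)^2\le n2^{-n}$. So $U_n\to1$ almost surely along this subsequence, and $p(\beta)\ge-\varepsilon$. Let $\varepsilon\downarrow0$.

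(b) Apply $(\sum a_i)^\theta\le\sum a_i^\theta$ to the sum over paths that defines $W_n$. This gives

$$
\mathbb EW_n^\theta\le\rho^n,\qquad \rho=\mathbb E[\xi^\theta]\sum_xK(x)^\theta .
$$

Hence $W_n^\theta=o(n^2\rho^n)$ almost surely, and $p(\beta)\le\theta^{-1}\log\rho$.

Since $\omega_{1,0}$ is unbounded above, $\lambda(\beta)/\beta\to\infty$, so $\xi\to0$ almost surely as $\beta\to\infty$. The variables $\xi^\theta$ have $L^{1/\theta}$ norm $1$ and are therefore uniformly integrable. Thus $\mathbb E\xi^\theta\to0$, and $\rho<1$ for large $\beta$. ∎

## 4. The two companion theorems

We return to $\mathbb Z$ and use two classical facts ([Bo]; see [JL, Section 1] for general walks). The nonnegative martingale $W_n$ has an almost sure limit $W_\infty$, and $\mathbb P(W_\infty>0)\in\{0,1\}$. Let $H=-\sum_xK(x)\log K(x)$.

**Theorem 3.**

(a) *If $\beta\lambda'(\beta)-\lambda(\beta)>H$, then $W_\infty=0$ almost surely.*

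(b) *Assume (2), and suppose that for some $\alpha>0$ and all large $x$,*

$$
K(x)\ge\frac{(\log\log x)^\alpha}{x(\log x)^2}.
$$

*Then $W_\infty>0$ almost surely, for every $\beta$.*

Part (a) is [V, Theorem 1.2], and the proof below condenses Viveros's size-biasing argument. Together with Theorem 1, it gives his examples in which $W_\infty=0$ but $p(\beta)=0$.

Part (b) contains [V, Theorem 1.3], which requires $\alpha>1$, unimodality, and a further regularity condition on the tail. (The arXiv statement prints $\alpha<-1$, but the surrounding text and the proof use $\alpha>1$.) We keep Viveros's decomposition by the last meeting time and dispense with his analysis of order statistics. Bonnin [Bn], reporting on work with Lacoin, announces the entropy criterion conjectured in [V] except in a borderline case. I therefore claim no priority for the range of $\alpha$ in (b).

*Proof.* (a) For each $n$-step path $s$ of positive probability, let $w(s)=\mathbf P((S_1,\dots,S_n)=s)\,e_n(s)$. Then $W_n=\sum_sw(s)$, so

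$$
\mathbb E\min(W_n,1)\le\sum_s\mathbb E\big[w(s)\min(1,1/w(s))\big]=E\min(1,e^{-T_n}).
$$

Here $T_n=\sum_{k\le n}(\log K(X_k)+\log\hat\xi_k)$, where the $\hat\xi_k$ are i.i.d. with law $\mathbb E[\xi\mathbf 1_{\{\xi\in\cdot\}}]$ and independent of the walk. The summands are i.i.d. with mean $\beta\lambda'(\beta)-\lambda(\beta)-H>0$. Hence $T_n\to\infty$ almost surely, and bounded convergence gives $\mathbb E\min(W_\infty,1)=0$.

(b) Put $\delta_n=(2\chi)^{-n}$, and let $G_n$ be the event that $K(X_k)\le\delta_n$ for some $k\le n$. A union bound over $k$, conditioning each time on all steps except $X_k$, gives

$$
\mathbf P(G_n,\ S_n=x)\le n\delta_n\qquad\text{for every }x. \tag{6}
$$

By (2), $K(x)\le x^{-1/2}$ for large $x$. Summing the assumed lower bound on $K$, we get, for some $c>0$ and all large $n$,

$$
\mathbf P\big(K(X_1)\le\delta_n\big)\ge\mathbf P\big(X_1\ge\delta_n^{-2}\big)\ge c\,\frac{(\log n)^\alpha}{n}.
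$$

So for large $j$, the probability that no $k\le2^j$ has $K(X_k)\le\delta_{2^{j+1}}$ is at most $e^{-c'j^\alpha}$, with $c'>0$. This is summable in $j$. If such a $k$ exists, then $G_n$ holds for every $n\in[2^j,2^{j+1}]$. By Borel–Cantelli, there is an $m$ for which $G=\bigcap_{n>m}G_n$ has positive probability.

The martingale $V_N=\mathbf E[e_N(S)\mathbf 1_G]$ satisfies $0\le V_N\le W_N$ and has mean $\mathbf P(G)$. If the last meeting of two paths $S,S'$ up to time $N$ occurs at time $n\ge0$, then $\mathbb E[e_N(S)e_N(S')]\le\chi^n$. By (6),

$$
\mathbb EV_N^2\le\chi^m+\sum_{n>m}\chi^n\,\mathbf P^{\otimes2}(S\in G_n,\ S_n=S_n')
\le\chi^m+\sum_{n\ge1}n2^{-n}.
$$

Thus $V_N$ converges in $L^2$ to a limit of positive mean. It follows that $\mathbb P(W_\infty>0)>0$, and the zero–one law completes the proof. ∎
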